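\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\defn}{\noindent{\bf Definition: }}
\newcommand{\done}{\hfill $\blacksquare$\medskip}
\newcommand{\G}{\mathbf{G}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\n}{\mathbf{n}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
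\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Counting and locating the Siegel zeros of Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hundley proved that a real valued cuspidal Eisenstein series, evaluated far out in the direction of a maximal parabolic subgroup, has a real zero beside a suitable generic simple pole. We count the Siegel zeros exactly and find their asymptotics, for poles of any order, at any point, and along any ray on which the constant term is not identically zero. In Hundley's case this gives uniqueness, an error term and the optimal threshold. For the spherical minimal parabolic series at $\rho$ we show that there is a real Siegel zero at every point outside a compact set. Deep in the cusp all its Siegel zeros are real and simple if and only if the Dynkin diagram has no branch node. An example on $SL(7)$ shows that this does not extend to the whole group.

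Mathematics Subject Classification: 11F70, 11M36, 32N05.
\end{abstract}

\section{Introduction}

A Siegel zero of a Dirichlet $L$-function of conductor $D$ is a zero whose distance from $1$ is small compared with $1/\log D$. The classical zero free region shows that there is at most one, and that it would have to be real and simple. Eisenstein series do have zeros of this kind, with the height in the cusp in the role of the conductor. Bateman and Grosswald \cite{bg} showed that for large $y$ the series $E(x+iy,s)$ on the upper half plane has a real zero $\beta$ with $1-\beta\sim 3/(\pi y)$. This was refined by Stark \cite{st}, and real zeros were later studied by Terras \cite{te} for ternary forms and by Hoffstein \cite{ho} for Hilbert modular groups. The most general result known to us is the following, stated here in outline with the pole moved to $s=0$.

\begin{thm}[Hundley \cite{hu}]\label{hundley}
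Let $E(y,s)$ be a cuspidal Eisenstein series with real valued data, restricted to a real line in the spectral parameter and to a ray attached to a maximal parabolic subgroup. Suppose that $s=0$ is a generic point of a single singular hyperplane, that the pole is simple, and that the fastest growing term of the constant term is holomorphic and nonzero at $s=0$.

{\bf A)} If another term has a pole, then for $y>Y(\epsilon)$ there is a real zero $\beta$ with $|\beta|<\epsilon/\log y$, and $|\beta|\sim Cy^{-\kappa}$ with explicit $C,\kappa>0$.

{\bf B)} Otherwise, for large $y$ there is either such a zero or no pole.
\end{thm}

This does not say how many Siegel zeros there are. As Hundley points out, it also gives no error term and no estimate for the best $Y$.

Theorem \ref{rays} below removes the hypotheses on reality, maximality, genericity, the order of the pole and the fastest growing term. It assumes only that the constant term does not vanish identically on the ray, and it counts and locates the Siegel zeros. Corollary \ref{simple} supplies the error term and the best $Y$. Theorem \ref{cones} shows that every pole in the closed positive chamber produces at least as many Siegel zeros as its order.

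In this generality there can be several Siegel zeros, and they need not be real. It is therefore natural to ask how much of the classical picture survives for the basic example, the spherical minimal parabolic series at $\rho$, when the group element is not confined to a ray. Theorem \ref{spherical} answers this. The answer depends on the shape of the Dynkin diagram.

As in \cite{hu}, we compare the series with its constant terms. The proof of reality uses a sign reversing involution in the manner of Lindstr\"om and of Gessel and Viennot \cite{gv}, followed by an interlacing argument like that of Heilmann and Lieb \cite{hl}. The obstruction at a branch node is the ``claw'' familiar from independence polynomials \cite{cs}. See \cite{bs} for related results on polynomials with real zeros.

\subsection{Notation}

The setting is that of \cite{hu} and of Moeglin and Waldspurger \cite{mw}. References such as I.2.10 are to \cite{mw}. Let $k$ be a global field, $G$ a connected reductive group over $k$, and $\G$ a finite central covering of $G(\A)$ to which $G(k)$ lifts. Fix a minimal parabolic $P_0=M_0U_0$ and a maximal compact subgroup $\K$ as in I.1.4. Boldface denotes the preimage in $\G$ of the adelic points of a subgroup.

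Let $\Delta$ be the set of simple relative roots, $W$ the Weyl group, and $m_\beta$ the multiplicity of a root $\beta$. For $L\subset\Delta$ let $P_L=M_LU_L$ be the standard parabolic whose Levi has simple roots $L$. Let $W_L$ be the Weyl group of $M_L$, $w_L$ its longest element, and $2\rho_L=\sum m_\beta\beta$ the sum over the positive roots of $M_L$. Put $\rho=\rho_\Delta$. The central subgroup $A_{\M_L}$ of $\M_L$ is as in I.2.1. We write $\xi\ge0$ if $\xi$ is a nonnegative combination of simple roots, and $\supp\xi$ for the set of simple roots that occur in $\xi$.

For $g\in\G$ put
$$g^\xi=m_{P_0}(g)^\xi,\qquad x^\xi=g^{-\xi},\qquad x_\alpha=g^{-\alpha}.$$
Let $\fS=\{g: x_\alpha\le x_0\mbox{ for all }\alpha\in\Delta\}$, where $x_0$ is large enough that $G(k)\fS=\G$. We may enlarge $x_0$ when convenient.

Let $P=MU$ be a standard parabolic, and let $\phi$ be a cuspidal automorphic form on $U(\A)M(k)\backslash\G$ of unitary type $\pi$, with central character $\chi_\pi$. Fix a complex line
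$$\Lambda(s)=\lambda_0+s\mu$$
in $(\mathfrak a_M^{\G})^*$ which is not contained in a singular hyperplane of any of the intertwining operators $M(w,\lambda)$ applied to $\phi$. Write $E(g,s)$ for the Eisenstein series formed with $\phi$ at $\Lambda(s)$.

Let $W(M,M_L)$ be the set of $w$ which are shortest in $W_Lw$ and for which $wMw^{-1}$ is a standard Levi of $M_L$. For such $w$ let $E^L_w(g,s)$ be the Eisenstein series on $M_L$ formed with $M(w,\Lambda(s))\phi$ at $w\Lambda(s)$. By II.1.7, the constant term of $E$ along $P_L$ is $E_{P_L}=\sum_wE^L_w$. Choose $\delta_0>0$ and $m\ge0$ so that all the $s^mE^L_w(g,s)$ are holomorphic on $|s|\le\delta_0$.

Finally, $\fm$ denotes $\R_{>0}$ for a number field and $q^{\Z}$ for a function field, as in \cite{hu}. The symbol $O(y^{-\infty})$ means $O(y^{-K})$ for every $K$.

\subsection{Statement of Main Results}

Fix $L\subsetneq\Delta$, $p\in\mathbf P_0$ and $k_0\in\K$. Let $\nu:\fm\to A_{\M_L}$ be a continuous homomorphism such that $\nu(y)^\alpha\to\infty$ as $y\to\infty$ for each $\alpha\notin L$. Put
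$$E(y,s)=E(p\nu(y)k_0,s)=\sum_{n\ge-m}E_n(y)s^n.$$

\defn An \emph{$\epsilon$-Siegel zero} is a complex zero of $E(y,s)$ with $0<|s|<\epsilon/\log y$. Zeros are always counted with multiplicity.
\medskip

On the ray, $E^L_w$ equals $\chi_\pi(w^{-1}\nu(y)w)\,\nu(y)^{w\Lambda(s)+\rho}E^L_w(pk_0,s)$. Collecting like terms gives
\begin{equation}\label{ct}
E_{P_L}(p\nu(y)k_0,s)=\sum_jA_j(s)\chi_j(y)\,y^{b_j+a_js}.
\end{equation}
Here $A_j\not\equiv0$, $b_j\in\R$, $a_j\in\C$, $\chi_j$ is a unitary character of $\fm$, and the triples $(\chi_j,b_j,a_j)$ are distinct. Suppose the sum is not empty. Let $b=\max b_j$, and let $n_*$ be the least of the numbers $\ord_0A_j$ with $b_j=b$. Put
$$h(y,z)=\sum_{b_j=b}\bigl(s^{-n_*}A_j\bigr)(0)\,\chi_j(y)e^{a_jz},\qquad N=n_*+\min_y\,\ord_{z=0}h(y,z).$$
The function $h$ is not identically zero, so $N$ is finite.

The coefficient of $s^n$ in (\ref{ct}) is a finite combination of functions $\chi(y)y^u(\log y)^d$. Call $n$ \emph{visible} if this combination is not zero. In that case write its leading part as $e_n(y)\sigma_n(y)$, where $\sigma_n=y^{u_n}(\log y)^{d_n}$ and $e_n$ is a nonzero combination of the $\chi_j$. We shall see that $N$ is visible.

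Now form a Newton polygon. Let $n_0$ be the least visible index. If $n_{i-1}<N$, let $R_i(y)$ be the smallest, for large $y$, of the functions
$$(\sigma_{n_{i-1}}/\sigma_n)^{1/(n-n_{i-1})},\qquad n_{i-1}<n\le N,\quad n\mbox{ visible}.$$
Let $n_i$ be the largest $n$ giving $R_i$. Put $Q_i(y,\xi)=\sum e_n(y)\xi^{n-n_{i-1}}$, summed over $n=n_{i-1}$ and all $n$ giving $R_i$.

\begin{thm}\label{rays}
Suppose that the constant term (\ref{ct}) is not identically zero. Let $y\to\infty$ in a set $\cY\subset\fm$ on which $|e_n(y)|$ is bounded away from zero for each visible $n\le N$. (If the $\chi_j$ are trivial, one may take $\cY=\fm$.)
\begin{description}
\item[i)] For each sufficiently small $\epsilon>0$ and all large $y$, the number of $\epsilon$-Siegel zeros is exactly $N-\ord_{s=0}E(y,s)$.
\item[ii)] For each $i\ge1$, exactly $n_i-n_{i-1}$ of them have the form $(\xi+o(1))R_i(y)$, where $\xi$ runs through the roots of $Q_i(y,\xi)$. The other $n_0-\ord_{s=0}E(y,s)$ are $O(y^{-\infty})$.
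\item[iii)] Suppose the $\chi_j$ are trivial, and let $\epsilon>0$ be any number such that $h$ has no zero on $|z|=\epsilon$. Then the remaining $\epsilon$-Siegel zeros are $(z+o(1))/\log y$, where $z$ runs through the zeros of $h$ in $0<|z|<\epsilon$.
\item[iv)] If $b_j=b$ for only one $j$, there is $\delta>0$, independent of $y$, such that the zeros in {\rm ii)} are the only ones in $0<|s|<\delta$.
\end{description}
\end{thm}

{\bf Remarks 1.} If $\phi$ and $\lambda_0$ are real, the $\chi_j$ are trivial over a number field. Over a function field they have order at most $2$, and they become trivial when even and odd powers of $q$ are treated as two rays. So in the setting of \cite{hu} no values of $y$ are lost. For complex data over a number field, the $e_n$ are nonzero trigonometric polynomials in $\log y$, and $\cY$ can be given logarithmic density as near to $1$ as we wish.

{\bf 2.} Over a function field $E(y,s)$ equals (\ref{ct}) for large $y$, so the hypothesis only excludes the zero function. Over a number field it excludes the rays on which $E(y,s)$ is rapidly decreasing. We prove nothing about those.

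\begin{cor}\label{simple}
Suppose that $b_j=b$ only for $j=1$, that $A_1$ is holomorphic and nonzero at $0$, and that $E(y,s)$ has at most a simple pole there. This includes both cases of Theorem \ref{hundley}. Then for some $\delta>0$ and all large $y$, the function $sE(y,s)$ has exactly one zero $\beta(y)$ in $|s|<\delta$. It is real if $\phi,\lambda_0,\mu$ are real, and
$$\beta=-\theta-\Bigl(a_1\log y+\frac{A_1'(0)}{A_1(0)}+o(1)\Bigr)\theta^2,\qquad\theta=\frac{E_{-1}(y)}{E_0(y)}.$$
Suppose also, as in case A, that the $b_j$ are distinct and that some $A_j$ has a pole. Let $j=2$ be the one among these with $b_j$ largest. Put $\kappa=b_1-b_2$, $\kappa'=\min_{i\ne j}|b_i-b_j|$ and $e=\chi_2(y)\res_0A_2/(\chi_1(y)A_1(0))$. Then
$$\beta=-e\,y^{-\kappa}\bigl(1+O(y^{-\kappa'}+y^{-\kappa}\log y)\bigr).$$
As $\epsilon\to0$, the least $Y(\epsilon)$ beyond which there is always an $\epsilon$-Siegel zero satisfies
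$$Y(\epsilon)\sim\Bigl(\frac{|e|\log(1/\epsilon)}{\kappa\epsilon}\Bigr)^{1/\kappa},$$
with $\asymp$ in place of $\sim$ over a function field.
\end{cor}

The next theorem says where Siegel zeros are sure to be found. In it, the coordinates of $a$ may tend to infinity at unrelated rates.

\begin{thm}\label{cones}
Suppose that $\re\lambda_0$ is dominant and $E\not\equiv0$. Let $L_0=\{\alpha\in\Delta:\langle\re\lambda_0,\alpha^\vee\rangle=0\}$ and $L_0\subset L\subsetneq\Delta$. Then there exist $p,k_0$ with $E^L_1(pk_0,s)\not\equiv0$. For any such $p,k_0$, let $n$ be the order of this function at $s=0$. There are $\delta,\eta>0$ such that, whenever $a\in A_{\M_L}$ and $y=\min_{\alpha\notin L}a^\alpha$ is large, $E(pak_0,s)$ has exactly
$$n-\ord_{s=0}E(pak_0,s)$$
zeros in $0<|s|<\delta$, all of size $O(y^{-\eta})$. If $L=L_0$ then $n\ge0$, so there are at least as many Siegel zeros as the order of the pole.
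\end{thm}

If there is a pole at $\lambda_0$, then $L_0\ne\Delta$ by IV.1.11(b), so the choice $L=L_0$ is available.

For the last theorem let $G$ be semisimple, not necessarily split, with irreducible relative root system of rank $r\ge1$. Let $\G=G(\A)$, and let $\mu$ be real and strictly dominant. Take $P=P_0$, $\phi(g)=g^\rho$ and $\lambda=\Lambda(s)=\rho+s\mu$, so that
\begin{equation}\label{sph}
E(g,s)=\sum_{\gamma\in P_0(k)\backslash G(k)}(\gamma g)^{2\rho+s\mu}\qquad(\re s>0).
\end{equation}
This has a pole of order $r$ at $s=0$. Write $E_n(g)$ for its Laurent coefficients. The operator $M(w,\lambda)$ acts on $\phi$ by a scalar $c_w(\lambda)$, and $C_I=\lim_{s\to0}s^{|I|}c_{w_I}(\lambda)$ is positive (Proposition \ref{facts}). For $g\in\fS$ put
$$H(g)=\max_{\alpha\in\Delta}g^{2\rho-2\rho_{\Delta\setminus\{\alpha\}}},\qquad y(g)=\min_{\alpha\in\Delta}g^\alpha.$$
A subset of $\fS$ on which $H$ is bounded has relatively compact image in $G(k)\backslash G(\A)$.

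\begin{thm}\label{spherical}
There is $\delta>0$ such that the following hold for the series (\ref{sph}) and $g\in\fS$.
\begin{description}
\item[i)] There are at most $r$ zeros in $|s|<\delta$. Along a sequence in which $l$ of the $g^\alpha$ tend to infinity and the others are bounded, exactly $l$ zeros tend to $0$.
\item[ii)] If $H(g)$ is large, the zero $\beta(g)$ nearest to $0$ is real and simple. As $H(g)\to\infty$,
$$-\beta(g)\sim C_\Delta/E_{1-r}(g)\asymp1/H(g).$$
\item[iii)] If $y(g)$ is large, there are exactly $r$ zeros in $|s|<\delta$. As $y(g)\to\infty$, they are asymptotic, in a suitable order, to the roots of
$$\cP_g(s)=\sum_{I\subset\Delta}C_I\,x^{2\rho_I}s^{r-|I|}.$$
\item[iv)] In types $A$, $B$, $C$, $BC$, $F_4$ and $G_2$, these $r$ zeros are real, negative and simple whenever $y(g)$ is large. In types $D_r$ $(r\ge4)$, $E_6$, $E_7$ and $E_8$, there are $g$ with $y(g)$ arbitrarily large for which some of them are not real.
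\end{description}
\end{thm}

One might hope that, without a branch node, the zeros in a small fixed disc are real for \emph{every} $g$. Example Two shows that this is false.

\section{Basic Analytic Results}

The two lemmas of this section are elementary. The first contains Theorem \ref{rays}. The second lets us freeze an exponent at $s=0$ even when some $x_\alpha$ are far smaller than any power of $|s|$.

\begin{lem}\label{newton}
Let $E(y,s)$ be any function which is the sum of a nonempty expression of the form (\ref{ct}) and a remainder $\mathcal R(y,s)$. Suppose that $s^mA_j$ and $s^m\mathcal R$ are holomorphic on $|s|\le\delta_0$, and that $s^m\mathcal R=O(y^{-\infty})$ uniformly there. Then {\rm i)--iv)} of Theorem \ref{rays} hold.
\end{lem}

\pf Put $t=\log y$. By Cauchy's formula, $E_n=\sigma_n(e_n+O(1/t))$ if $n$ is visible, and $E_n=O(y^{-\infty})$ if it is not.

Consider the terms of (\ref{ct}) with $b_j=b$. They contribute nothing to $E_n$ for $n<n_*$. For $d\ge0$ their contribution to $E_{n_*+d}$ is $y^b$ times a polynomial in $t$ of degree at most $d$, in which $t^d$ has the coefficient $\partial_z^dh(y,0)/d!$. Hence $N$ is visible, $\sigma_N=y^bt^{N-n_*}$, and
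\begin{equation}\label{low}
E_n\ll\sigma_Nt^{n-N-1}\qquad(n<N).
\end{equation}
The same bound holds for $\sigma_n$ when $n<N$ is visible. On $|s|=1/t$ we have $E(y,s)\ll y^bt^{-n_*}=\sigma_Nt^{-N}$. Therefore $|E_n|\le C\sigma_Nt^{n-N}$ with $C$ independent of $n$, and
\begin{equation}\label{tail}
\sum_{n>N}|E_ns^n|\le2C|ts|\,\sigma_N|s|^N\qquad(|ts|\le1/2).
\end{equation}
Let $\epsilon$ be small and $y\in\cY$ large. By (\ref{low}) and (\ref{tail}), on $|s|=\epsilon/t$ the term $E_Ns^N$ exceeds the sum of all the others. By Rouch\'e's theorem $s^mE(y,s)$ has $N+m$ zeros inside this circle. This is i).

By (\ref{low}), $tR_i\to0$ for each $i$. Since $n_{i}$ was chosen as large as possible, $R_i=o(R_{i+1})$. We claim that for visible $n\le N$ the ratio $\sigma_nR_i^n/(\sigma_{n_{i-1}}R_i^{n_{i-1}})$ equals $1$ if $n$ occurs in $Q_i$, and tends to $0$ otherwise. For $n\ge n_{i-1}$ this is the definition of $R_i$. For $n<n_{i-1}$ it follows by induction from $R_{i-1}=o(R_i)$. With (\ref{tail}) we get, locally uniformly in $\xi\in\C$,
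$$\frac{\xi^mE(y,R_i\xi)}{\sigma_{n_{i-1}}R_i^{n_{i-1}}}=\xi^{m+n_{i-1}}Q_i(y,\xi)+o(1).$$
The coefficients of $Q_i$ are bounded, and the first and last are bounded away from zero. So Hurwitz's theorem, applied along subsequences on which they converge, gives the $n_i-n_{i-1}$ zeros in ii). For any large fixed $K$ the term $E_{n_0}s^{n_0}$ dominates on $|s|=y^{-K}$, so $s^mE$ has $n_0+m$ zeros inside that circle. We have now found all $N+m$ zeros, which proves ii).

For iii), put $s=z/t$. Then $y^{-b}s^{-n_*}E(y,s)\to h(z)$ locally uniformly for $z\ne0$, and Hurwitz's theorem applies. In iv) we have $N=n_*$. If $\delta$ is small, the single term with $b_j=b$ dominates on $|s|=\delta$, so $s^mE$ has only $N+m$ zeros in that disc. \done

\begin{lem}\label{freeze}
Let $\xi,\xi'$ be real combinations of simple roots with $\xi\ge0$ and $\supp\xi'\subset\supp\xi$. For every $K>0$, as $s\to0$ we have, uniformly on $\fS$,
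$$x^{\xi+s\xi'}=x^\xi(1+o(1))+O(|s|^K).$$
\end{lem}

\pf The $x_\alpha$ are bounded above, so $|\log x^{\xi'}|\ll1+|\log x^\xi|$. If $x^\xi\ge|s|^{2K}$, it follows that $x^{s\xi'}=1+O(|s\log|s||)$. Otherwise both $x^\xi$ and $x^{\xi+s\xi'}$ are $O(x^{\xi/2})=O(|s|^K)$. \done

\subsection{Necessary Facts}

We need the approximation of an Eisenstein series by its constant terms in a form valid on all of $\fS$. For $J\subset\Delta$ and $w\in W(M,M_J)$ put
$$T_{J,w}=\sum_{J'\subset J}(-1)^{|J|-|J'|}(E^J_w)_{P_{J'}}.$$

\begin{prop}\label{decomp}
For $L\subset\Delta$ and $w\in W(M,M_L)$,
\begin{equation}\label{sumT}
E^L_w=\sum_{J\subset L}\ \sum_{w'\in W(M,M_J)\cap W_Lw}T_{J,w'},\qquad E_{P_L}=\sum_{J\subset L}\ \sum_{w'\in W(M,M_J)}T_{J,w'}.
\end{equation}
For every $K$, uniformly for $g\in\fS$ and $|s|\le\delta_0$,
\begin{equation}\label{boundT}
s^mT_{J,w}(g,s)\ll|g^{w\Lambda(s)+\rho}|\prod_{\alpha\in J}x_\alpha^K.
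\end{equation}
\end{prop}

\pf By II.1.7 and the cocycle relation for intertwining operators, $(E^L_w)_{P_J}$ is the sum of the $E^J_{w'}$ with $w'\in W(M,M_J)\cap W_Lw$. Both formulas in (\ref{sumT}) now follow by M\"obius inversion.

The absolute values of the two sides of (\ref{boundT}) transform alike under $A_{\M_J}$, so we may work modulo that group. The forms $s^mE^J_w$ and their derivatives have moderate growth, with an exponent independent of the derivative, uniformly in $s$ (I.2.5 and I.4.4). Now $T_{J,w}$ is obtained from $E^J_w$ by applying the commuting operators $f\mapsto f-f_{P_{J\setminus\{\alpha\}}}$, for $\alpha\in J$. By I.2.7 for function fields and I.2.10 for number fields, the operator attached to $\alpha$ gains an arbitrary power of $x_\alpha$. The other operators preserve such a bound, since they only average over subgroups of $U_0(\A)$. Choosing $\alpha\in J$ with $x_\alpha$ least gives (\ref{boundT}). \done

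The remaining facts concern the series (\ref{sph}). For $w\in W$ let $D(w)=\{\alpha\in\Delta:w\alpha<0\}$. Put
$$F_L(g,s)=g^{-\lambda-\rho}E^L_1(g,s),$$
so that $F_\emptyset=1$ and $F_\Delta$ has the same zeros as $E$.

We use the following classical fact in relative rank one; see \cite[\S2]{fmt} for number fields and \cite{pe} for function fields. For a simple reflection $s_\alpha$, the scalar $c_{s_\alpha}(\lambda')$ depends only on $z=\langle\lambda',\alpha^\vee\rangle$. It is given by a convergent integral of a positive function for $z>\langle\rho,\alpha^\vee\rangle$, and it has a simple pole at $z=\langle\rho,\alpha^\vee\rangle$. Part ii) below goes back to Langlands \cite{la}.

\begin{prop}\label{facts}
\begin{description}
\item[i)] $c_w(\lambda)=s^{-|D(w)|}C_w(s)$, where $C_w$ is holomorphic at $0$ and $C_w(0)>0$. For $s>0$,
$$E^J_w(g,s)=c_w(\lambda)\sum_{\gamma\in P_0(k)\backslash P_J(k)}(\gamma g)^{w\lambda+\rho}$$
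is a convergent series of positive terms.
\item[ii)] The pole of $E^J_w$ at $0$ has order at most $|D(w_Jw)|$. If $J\subset I$ and $w=w_Jw_I$, then $\lim_{s\to0}s^{|I|}E^J_w(g,s)=C_I\,g^{w_I\rho+\rho}$.
\item[iii)] If $L$ and $L'$ are orthogonal, then $F_{L\cup L'}=F_LF_{L'}$.
\end{description}
\end{prop}

\pf For simple $\alpha$ the number $\langle\rho,\alpha^\vee\rangle=m_\alpha+2m_{2\alpha}$ depends only on the $W$-orbit of $\alpha$. An indivisible positive root $\beta$ can be moved to a simple root by simple reflections, each of which lowers $\langle\rho,\beta^\vee\rangle$. So if $\beta>0$ is conjugate to $\alpha$, then $\langle\rho,\beta^\vee\rangle\ge\langle\rho,\alpha^\vee\rangle$, with equality exactly when $\beta$ is simple. By the cocycle relation, $c_w(\lambda)$ is a product of rank one factors evaluated at $\langle\lambda,\beta^\vee\rangle$, over the indivisible $\beta>0$ with $w\beta<0$. This gives the formula for $c_w$. The same inequality shows that $\langle w\lambda-\rho,\alpha^\vee\rangle>0$ for $\alpha\in J$ and $s>0$, which is the condition for convergence (II.1.5).

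The leading Laurent coefficient of $E^J_w$ is an automorphic form whose cuspidal components vanish except along $P_0$. It is therefore determined by its constant term along $P_0$ (I.3.4). The constant term of $E^J_w$ is $\sum_{w'\in W_Jw}c_{w'}(\lambda)g^{w'\lambda+\rho}$, and $D(w')\subset D(w_Jw)$ for all these $w'$. This bounds the order of the pole. If $w_Jw=w_I$, only $w'=w_I$ contributes a pole of order $|I|$. The function $g^{w_I\rho+\rho}=g^{2\rho-2\rho_I}$ is left invariant under $M_J(\A)^1$, so it too has a cuspidal component only along $P_0$. This proves ii).

For iii), let $G_L$ be the group generated by the $k$-points of the root subgroups of $M_L$. Then $G_L$ commutes with $G_{L'}$. By the Bruhat decomposition we may choose representatives $\gamma\in G_L$ for $P_0(k)\backslash P_L(k)$ and $\gamma'\in G_{L'}$ for $P_0(k)\backslash P_{L'}(k)$, and the products $\gamma\gamma'$ then represent $P_0(k)\backslash P_{L\cup L'}(k)$. Put $\ell=\log m_{P_0}$. Left multiplication by $\gamma$ changes $\ell$ by an element of the span of the coroots of $L$, and similarly for $\gamma'$. These spans are independent. Computing in both orders, we find
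$$\ell(\gamma\gamma'g)-\ell(g)=\bigl(\ell(\gamma g)-\ell(g)\bigr)+\bigl(\ell(\gamma'g)-\ell(g)\bigr).$$
So the series for $F_{L\cup L'}$ factors. \done

\section{Proofs}

\subsection{Proof of Theorem \ref{rays} and Corollary \ref{simple}}

By (\ref{sumT}), $E-E_{P_L}$ is the sum of the $T_{J,w}$ with $J\not\subset L$. By (\ref{boundT}), $s^m(E-E_{P_L})=O(y^{-\infty})$ on the ray. So Lemma \ref{newton} applies, and the theorem follows.

In the corollary $N=0$. The term $j=1$ dominates on a small circle $|s|=\delta$ for all large $y$, so $sE(y,s)$ has one zero inside. For real data it is fixed by complex conjugation. For some $\eta>0$ we have
$$|E_0|\asymp y^b,\qquad\theta\ll y^{-\eta},\qquad E_1/E_0=a_1\log y+A_1'(0)/A_1(0)+O(y^{-\eta}).$$
If $\theta=0$ then $\beta=0$. Otherwise (\ref{tail}) shows that $E_0s$ is the dominant term of $sE$ on $|s|=2|\theta|$, so $|\beta|<2|\theta|$. The bound $|E_n|\le Cy^b(\log y)^n$ then gives
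$$0=\theta+\beta+(E_1/E_0)\beta^2+O(|\theta|^3\log^2y),$$
and the first formula follows.

Suppose the $b_j$ are distinct. Then the leading poles of different terms cannot cancel, so each $A_j$ has at most a simple pole. Hence
\begin{eqnarray*}
E_{-1}&=&\chi_2(y)\,y^{b_2}\res_0A_2\cdot\bigl(1+O(y^{-\kappa'})\bigr),\\
E_0&=&\chi_1(y)\,y^{b_1}A_1(0)\bigl(1+O(y^{-\kappa'}+y^{-\kappa}\log y)\bigr).
\end{eqnarray*}
This gives the second formula. Finally, for $y$ beyond a fixed bound and $\epsilon$ small, there is an $\epsilon$-Siegel zero if and only if $|\beta(y)|\log y<\epsilon$. The left side is asymptotic to $|e|y^{-\kappa}\log y$, and solving for $y$ gives $Y(\epsilon)$. \done

\subsection{Proof of Theorem \ref{cones}}

Let $\lambda'\in(\mathfrak a_{M_L}^{\G})^*$ have sufficiently dominant real part. By induction in stages, the Eisenstein series at $\Lambda(s)+\lambda'$ is $\sum_{P_L(k)\backslash G(k)}E^L_1(\gamma g,s)(\gamma g)^{\lambda'}$. If $E^L_1$ vanished identically, continuation to $\lambda'=0$ would give $E\equiv0$. So $p$ and $k_0$ exist.

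Let $g=pak_0$. By (\ref{sumT}), $E-E^L_1$ is the sum of the $T_{J,w}$ for which $J\not\subset L$ or $w\notin W_L$. For $\alpha\in L$ the number $x_\alpha$ does not depend on $a$. For $\alpha\notin L$, consider the coefficient of $\alpha$ in $\re(\Lambda(s)-w\Lambda(s))$. It is zero if $w\in W_{\Delta\setminus\{\alpha\}}$. Otherwise its value at $s=0$ is at least $\langle\re\lambda_0,\alpha^\vee\rangle>0$, so it is positive for small $s$. Thus (\ref{boundT}) gives, for some $\delta,\eta'>0$,
$$\chi_\pi(a)^{-1}a^{-\Lambda(s)-\rho}\,s^mE(pak_0,s)=s^mE^L_1(pk_0,s)+O(y^{-\eta'})\qquad(|s|\le\delta).$$
For small $\delta$ the main term has absolute value $\asymp|s|^{m+n}$. By Rouch\'e's theorem the left side has $m+n$ zeros, and each satisfies $|s|^{m+n}\ll y^{-\eta'}$.

If $L=L_0$, the component of $\lambda_0$ in the span of $L$ is purely imaginary. Cuspidal Eisenstein series are holomorphic on the unitary axis (IV.1.11(b)), so $n\ge0$. \done

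\subsection{Proof of Theorem \ref{spherical}, i)--iii)}

Shrink $\delta_0$ so that $\re\lambda$ is strictly dominant for $|s|\le\delta_0$. For $v\in W$ let $\supp v$ be the set of simple roots whose reflections occur in a reduced word for $v$. We use two standard properties of $W$ and a strictly dominant $\lambda'$.
\begin{itemize}
\item If $v'\le v$ in the Bruhat order, then $v'\lambda'-v\lambda'\ge0$.
\item If $I\subset D(v)$, then $v=v_1w_I$ with lengths adding, and $\supp(w_I\lambda'-v\lambda')=\supp v_1$.
\end{itemize}

For $w\in W(M_0,M_J)$ put $v=w_Jw$ and $\Gamma_{J,v}=s^{|D(v)|}g^{-v\lambda-\rho}T_{J,w}$. This is holomorphic on $|s|\le\delta_0$ by Proposition \ref{facts}. Since $v\lambda-w\lambda$ lies in the span of $J$, the bound (\ref{boundT}) on $|s|=\delta_0$ and the maximum principle give $\Gamma_{J,v}\ll\prod_{\alpha\in J}x_\alpha$. Also $\Gamma_{\emptyset,v}=C_v(s)$. Let $\Gamma_v$ be the sum of the $\Gamma_{J,v}$ over all $J$ for which $v$ is longest in $W_Jv$. Then (\ref{sumT}) becomes
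\begin{equation}\label{expand}
F_L=\sum_{v\in W_L}t_v,\qquad t_v=s^{-|D(v)|}x^{\lambda-v\lambda}\,\Gamma_v(g,s),\qquad\Gamma_v=C_v(s)+O(\max_\alpha x_\alpha).
\end{equation}
This holds uniformly for $g\in\fS$ and $|s|\le\delta_0$, and $t_v$ does not depend on $L$.

Put $\Theta_I(g,s)=\sum_{D(v)=I}x^{w_I\lambda-v\lambda}\Gamma_v$. This is holomorphic in $s$ and uniformly bounded, so it equals $\Theta_I(g,0)+O(s)$. By Lemma \ref{freeze},
\begin{equation}\label{poly}
s^rF_\Delta=\sum_{I\subset\Delta}s^{r-|I|}x^{2\rho_I}\bigl(\Theta_I(g,0)+o(1)\bigr)\qquad(s\to0),
\end{equation}
uniformly on $\fS$. The errors $O(|s|^K)$ have been absorbed in the term $I=\emptyset$.

Say that a sequence in $\fS$ has \emph{type} $B\subset\Delta$ if $x_\alpha\asymp1$ for $\alpha\in B$ and $x_\alpha\to0$ for $\alpha\notin B$. Every sequence has a subsequence of some type.

\medskip
{\bf Part i).} Along a sequence of type $B$, (\ref{expand}) gives
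$$s^rF_\Delta=s^{r-|B|}\cdot s^{|B|}F_B+o(1)\qquad(|s|\le\delta_0).$$
The functions $s^{|B|}F_B$ are holomorphic and uniformly bounded. By Proposition \ref{facts}, their values at $0$ are $C_Bx^{2\rho_B}\gg1$. So they are bounded away from zero on a fixed disc about $0$. In that disc $s^rF_\Delta$ eventually has exactly $r-|B|$ zeros, and they tend to $0$. None equals $0$, since the value there is $C_\Delta x^{2\rho}$.

If no $\delta$ as in i) existed, there would be a sequence with $r+1$ zeros tending to $0$. Passing to a subsequence of some type gives a contradiction.

\medskip
{\bf Part ii).} It suffices to treat a sequence of type $B\ne\Delta$. Let $I=\Delta\setminus\{\alpha\}$. We first show that
\begin{equation}\label{pos}
\Theta_I(g,0)\ge C_I+o(1).
\end{equation}
The root $w_I\alpha$ is positive, involves $\alpha$, and pairs nonnegatively with the coroots of $I$. As $\Delta$ is connected, its support is all of $\Delta$. So $W_B$ keeps it positive, and $D(v)\subset I$ for all $v\in W_Bw_I$. The shortest element of this coset is $w=w_{B\cap I}w_I$. By (\ref{sumT}),
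$$\lim_{s\to0}s^{|I|}g^{-w_I\lambda-\rho}E^B_w=\sum_{v\in W_Bw_I,\ D(v)=I}x^{w_I\rho-v\rho}\sum_{J\subset B}\Gamma_{J,v}(g,0).$$
The right side is $\Theta_I(g,0)+o(1)$, because each omitted term carries a positive power of some $x_{\alpha'}$ with $\alpha'\notin B$. For $s>0$ we have $E^B_w\ge E^{B\cap I}_w$, since the second series is part of the first. So the left side is at least $C_I$ by Proposition \ref{facts} ii). This proves (\ref{pos}).

Next let $l=r-|I|\ge2$. Then
$$\sum_{\alpha\notin I}(2\rho-2\rho_{\Delta\setminus\{\alpha\}})-(2\rho-2\rho_I)$$
is a sum of positive roots which includes the highest root. Hence $g^{2\rho-2\rho_I}=o(H^l)$, where $H=H(g)$. Put $s=z/H$ in (\ref{poly}) and multiply by $g^{2\rho+s\mu}$. Since $g^{s\mu}\to1$, we get, locally uniformly in $z$,
$$s^rE(g,s)=C_\Delta+b(g)z+o(1),\qquad b(g)=\frac1H\sum_{|I|=r-1}\Theta_I(g,0)\,g^{2\rho-2\rho_I}.$$
By (\ref{pos}), $b(g)$ is positive and $\asymp1$. So a large fixed disc in the $z$-plane contains exactly one zero, at $z=-C_\Delta/b(g)+o(1)$. It is real by symmetry. Comparing coefficients of $z$ gives $E_{1-r}(g)\sim b(g)H$.

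\medskip
{\bf Part iii).} As $y(g)\to\infty$, (\ref{expand}) gives, for every $L$,
\begin{equation}\label{deep}
s^{|L|}F_L=s^{|L|}+o(1)\qquad(|s|\le\delta).
\end{equation}
So this function has exactly $|L|$ zeros in the disc, all tending to $0$. Also $\Theta_I(g,0)\to C_I$, and (\ref{poly}) becomes
\begin{equation}\label{poly2}
s^rF_\Delta=\cP_g(s)+o\bigl(\cP_g(|s|)\bigr)\qquad(s\to0,\ y(g)\to\infty).
\end{equation}
The roots of $\cP_g$ are nonzero and tend to $0$. Given a sequence of $g$, pass to a subsequence along which all ratios of roots converge in $\C\cup\{\infty\}$. For a root $\xi$, the absolute values of the coefficients of $\cP_g(\xi z)/\cP_g(|\xi|)$ add up to $1$. So along a further subsequence it tends to a nonzero polynomial. By (\ref{poly2}), $(\xi z)^rF_\Delta(g,\xi z)/\cP_g(|\xi|)$ has the same limit. By Hurwitz's theorem, $\cP_g$ and $F_\Delta$ have equally many zeros asymptotic to $\xi$. \done

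\subsection{Proof of Theorem \ref{spherical}, iv)}

Suppose first that there is a branch node $\alpha_0$. The root system is then reduced and all roots have the same multiplicity $m_0$. We have $2\rho_I\ge m_0\sum_{\alpha\in I}\alpha$, with equality only if no two nodes of $I$ are adjacent. Take $x_{\alpha_0}=bt$, $x_\alpha=t$ at the three neighbors of $\alpha_0$, and $x_\alpha=t^2$ elsewhere. Over a function field, let $b$ and $t$ be sufficiently divisible powers of $q$. As $t\to0$ with $b$ fixed, (\ref{poly2}) gives, locally uniformly for $u\ne0$,
$$F_\Delta(g,t^{m_0}/u)\longrightarrow1+\bigl(C_{\{\alpha_0\}}b^{m_0}+d_1\bigr)u+d_2u^2+d_3u^3,$$
where the $d_i>0$ do not depend on $b$. For large $b$ the derivative of this cubic is positive on $\R$, so it has two roots which are not real. By Hurwitz's theorem $F_\Delta$ has nonreal zeros tending to $0$.

From now on the diagram is a path. Let $L$ be an interval in it, and number its nodes $1,\dots,l$ starting from either end. We write $\alpha_j$, $s_j$, $x_j$ accordingly. The main step is the following inequality.

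\begin{lem}\label{key}
Let $l\ge2$. If $y(g)$ is large enough and $s<0$ is near enough to $0$, then
$$\cD:=F_{[1,l-1]}F_{[2,l]}-F_{[1,l]}F_{[2,l-1]}>0.$$
\end{lem}

\pf Throughout, $o(\cdot)$ refers to $s\to0^-$ and $y(g)\to\infty$, at unrelated rates. In particular all $x_j<1$.

\medskip
\emph{Step 1: exact cancellation.} Put $\omega_S=\sum_{\supp v=S}t_v$, so that $F_{L'}=\sum_{S\subset L'}\omega_S$ for all $L'$. By M\"obius inversion and Proposition \ref{facts} iii), $\omega_{S\cup S'}=\omega_S\omega_{S'}$ when $S$ and $S'$ are orthogonal. Now
$$\cD=\sum_{S,S'\subset L,\ 1\notin S'}\bigl(\mathbf 1_{l\notin S}-\mathbf 1_{l\notin S'}\bigr)\,\omega_S\,\omega_{S'}.$$
If $S\cup S'\ne L$, let $j$ be the first node outside it. If $j=l$ the term is zero. If $j<l$, exchange the parts of $S$ and $S'$ to the right of $j$. This is an involution which preserves $\omega_S\omega_{S'}$ and reverses the sign. Therefore
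\begin{equation}\label{D}
\cD=\sum_{(v,v')}\pm\,t_vt_{v'}.
\end{equation}
The sum is over pairs such that $\supp v\cup\supp v'=L$, $1\notin\supp v'$, and $l$ lies in exactly one of the two supports. The sign is $+$ exactly when $l\in\supp v'$.

\medskip
\emph{Step 2: freezing the exponents.} For each $j\in L$, one of $v,v'$ is $\ge s_j$. Hence
$$2\lambda-v\lambda-v'\lambda-\sum_{j\in L}\langle\lambda,\alpha_j^\vee\rangle\alpha_j\ge0$$
for all small real $s$ of either sign. So Lemma \ref{freeze} applies to this affine function of $s$. Write $I=D(v)$, $I'=D(v')$, and $\Pi=\prod_{j\in L}x_j^{s\langle\mu,\alpha_j^\vee\rangle}>0$. We get
\begin{equation}\label{term}
\Pi^{-1}t_vt_{v'}=\bigl(C_v(0)C_{v'}(0)+o(1)\bigr)s^{-|I|-|I'|}x^{2\rho-v\rho-v'\rho}+O\Bigl(\prod_{j\in L}x_j^{\langle\rho,\alpha_j^\vee\rangle}\Bigr).
\end{equation}
Call $|s|^{-|I|-|I'|}x^{2\rho-v\rho-v'\rho}$ the \emph{size} of the pair $(v,v')$.

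\medskip
\emph{Step 3: profiles.} A \emph{profile} is a function $\n:L\to\{0,1,2\}$ with $\n(1),\n(l)\ge1$. Put $|\n|=\sum_j\n(j)$. The profile of a pair in (\ref{D}) is defined by letting $\n(j)$ be the number of the sets $I,I'$ which omit $j$. Then $|I|+|I'|=2l-|\n|$. Put
$$\Xi(\n)=\sum_\beta m_\beta\max\Bigl(0,\ 2-\sum_{j\in\supp\beta}\n(j)\Bigr)\beta,$$
summed over the positive roots of $M_L$. Comparing root by root, we see that
\begin{equation}\label{Xi}
2\rho-v\rho-v'\rho\ \ge\ 2\rho_I+2\rho_{I'}\ \ge\ \Xi(\n).
\end{equation}
For a node $j$ with $\n(j)=2$, let $Z^-$ and $Z^+$ be the maximal intervals on which $\n=0$ that end at $j-1$ and begin at $j+1$ respectively. Either may be empty. Put
$$\kappa_j=\langle\rho-2\rho_{Z^-}-2\rho_{Z^+},\alpha_j^\vee\rangle,\qquad\Omega(\n)=|s|^{|\n|-2l}\,x^{\Xi(\n)}\prod_{\n(j)=2}x_j^{\kappa_j}.$$

The size of a pair with profile $\n$ is at most $\Omega(\n)$. To see this, let $\n(j)=2$, so that $\alpha_j$ does not occur in $\Xi(\n)$. The node $j$ lies in one of the two supports, say that of $v$. As $j\notin I$, we have $v\ge s_jw_I$. So the coefficient of $\alpha_j$ in $\rho-v\rho$ is at least $\langle\rho-2\rho_I,\alpha_j^\vee\rangle$. This is at least $\kappa_j$, because $Z^\pm\subset I$ and the positive roots of $M_I$ pair nonpositively with $\alpha_j^\vee$. The remaining coefficients are covered by (\ref{Xi}).

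\medskip
\emph{Step 4: profiles taking the value $2$ are negligible.} Let $\Omega^*$ be the maximum of $\Omega(\n)$ over profiles with values in $\{0,1\}$. We claim that $\Omega(\n)=o(\Omega^*)$ for every other profile.

Suppose $\n(j)=2$. Define $\n^\pm$ by changing $\n(j)$ to $1$ and, if $Z^\pm\ne\emptyset$, changing $\n(j\pm1)$ to $1$ as well. These changes do not increase $\kappa_{j'}$ at any other node $j'$. In passing from $\Xi(\n)$ to $\Xi(\n^\pm)$, the only roots that gain are those whose support contains $j$ and lies in $Z^\mp\cup\{j\}$. Those whose support contains $j\pm1$ and lies in $Z^\pm$ lose. Hence
\begin{equation}\label{move}
\Xi(\n^\pm)-\Xi(\n)\le2\bigl(\rho_{Z^\mp\cup\{j\}}-\rho_{Z^\mp}\bigr)-2\bigl(\rho_{Z^\pm}-\rho_{Z^\pm\setminus\{j\pm1\}}\bigr).
\end{equation}

If $Z^-=\emptyset$, use the upper signs. The first term on the right is $\langle\rho,\alpha_j^\vee\rangle\alpha_j\le\kappa_j\alpha_j$. So $\Omega(\n)\le x_{j+1}\Omega(\n^+)$ if $Z^+\ne\emptyset$. If $Z^+=\emptyset$ then $|\n^+|=|\n|-1$, and $\Omega(\n)\le|s|\,\Omega(\n^+)$. The case $Z^+=\emptyset$, $Z^-\ne\emptyset$ is symmetric.

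If neither is empty, then $Z^-\cup\{j\}\cup Z^+$ is an interval of at least three nodes containing no end of $\Delta$. By the classification of root systems it has type $A$. Its roots have a common multiplicity $m_0$, and its positive roots are the sums over its subintervals. Put $d=|Z^-|+|Z^+|\ge2$. Then $\kappa_j=m_0(d+1)$, and adding the two inequalities (\ref{move}) gives
$$\Xi(\n^+)+\Xi(\n^-)-2\,\Xi(\n)\le m_0(d+2)\alpha_j=(2\kappa_j-m_0d)\alpha_j.$$
Since $|\n^\pm|=|\n|$, we obtain $\Omega(\n)^2\le x_j^2\,\Omega(\n^+)\Omega(\n^-)$.

In every case $\Omega(\n)=o(\max_\pm\Omega(\n^\pm))$. The claim follows by induction on the number of nodes where $\n=2$.

\medskip
\emph{Step 5: the remaining terms.} Consider a pair whose profile has values in $\{0,1\}$. Let $V=\{j:\n(j)=1\}$. Each node of $V$ lies in exactly one of $I,I'$, and $1\in I$. Call the pair \emph{alternating} if the nodes of $V$, in order, lie alternately in $I$ and in $I'$.

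If the pair is not alternating, two consecutive nodes $i<j$ of $V$ lie in the same set. Then the root $\alpha_i+\dots+\alpha_j$ is counted in $2\rho_I+2\rho_{I'}$ but not in $\Xi(\n)$. So the size is $o(\Omega^*)$.

If the pair is alternating, then $l\in I'$ exactly when $|V|$ is even, so its sign in (\ref{D}) is $(-1)^{|V|}$. Since $s<0$, this is also the sign of $s^{-|I|-|I'|}$. Thus the main term of every alternating pair contributes positively to $\cD$.

Each profile with values in $\{0,1\}$ comes from an alternating pair of the form $(w_I,w_{I'})$, and this pair occurs in (\ref{D}). Supports of roots are intervals, so for this pair both inequalities in (\ref{Xi}) are equalities, and its size is $\Omega(\n)$. So some alternating pair has size $\Omega^*$.

Finally, the last term of (\ref{term}) is $O(|s|^l\Omega(\mathbf 1))=o(\Omega^*)$, where $\mathbf 1$ is the constant profile. Altogether $\Pi^{-1}\cD\ge(c+o(1))\Omega^*$ for a constant $c>0$. \done

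We can now finish the proof of the theorem. Let $y(g)$ be large and put $f_L=s^{|L|}F_L$. By (\ref{deep}), $f_L$ has exactly $l=|L|$ zeros in $|s|<\delta$, all close to $0$, and $f_L(-\delta)$ has sign $(-1)^l$. Also $f_L(0)=C_Lx^{2\rho_L}>0$. We prove the following by induction on $l$.
\begin{quote}
The zeros of $f_L$ are real and simple, say $0>\beta_1>\dots>\beta_l$. If $L'$ is obtained by removing either end of $L$, then $f_{L'}(\beta_i)$ has sign $(-1)^{i-1}$.
\end{quote}
For $l=1$ this is clear, since $f_\emptyset=1$. Let $l\ge2$. Let $\beta_1'>\dots>\beta'_{l-1}$ be the zeros of $f_{[1,l-1]}$, and put $\beta'_0=0$ and $\beta'_l=-\delta$. For $1\le i\le l-1$, Lemma \ref{key} gives
$$f_L(\beta_i')\,f_{[2,l-1]}(\beta'_i)=-(\beta_i')^{2l-2}\cD(\beta_i')<0.$$
By the induction hypothesis $f_L(\beta'_i)$ therefore has sign $(-1)^i$. This holds for $i=0$ and $i=l$ too. So $f_L$ has a zero $\beta_i$ in each of the $l$ intervals $(\beta'_i,\beta'_{i-1})$, and these are all of its zeros in the disc. On the $i$-th interval $f_{[1,l-1]}$ has sign $(-1)^{i-1}$. The same argument applies with $L$ numbered from the other end. This completes the induction, and $L=\Delta$ gives the theorem. \done

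\section{Examples}

In both examples $k=\Q$, the inducing data are trivial, and $g$ lies in the group of real points. Let $\zeta^*$ be the completed Riemann zeta function. The rank one intertwining scalar is $c(z)=\zeta^*(z)/\zeta^*(z+1)$. It satisfies $c(0)=-1$ and has residue $6/\pi$ at $z=1$. We also use
$$\sE(\tau,z)=\frac12\sum_{(a,b)=1}\frac{(\im\tau)^z}{|a\tau+b|^{2z}},\qquad\sE^*(\tau,z)=\zeta^*(2z)\,\sE(\tau,z).$$
The residue of $\sE$ at $z=1$ is $3/\pi$.

\subsection{Example One: $GL(3)$ over $\Q$}

Take the minimal parabolic series, which is also treated in \cite{hu}, on the line
$$\Lambda(s)=\bigl(\tfrac13+s,\ \tfrac13,\ -\tfrac23-s\bigr).$$
The point $\Lambda(0)$ is dominant but not generic. The product of $E$ with $\prod_{i<j}\zeta^*(1+\lambda_i-\lambda_j)$ has only simple poles, along the hyperplanes $\lambda_i-\lambda_j=1$ (see \cite{bu}). Two of these pass through $\Lambda(0)$, and one zeta factor has a pole there. So $E$ has at most a simple pole at $s=0$.

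Let $g=\mathrm{diag}(yg_\tau,1)$, where $g_\tau\in SL(2,\R)$ sends $i$ to $\tau$. The constant term (\ref{ct}) is
$$y^{\frac53+s}\,\sE\bigl(\tau,\tfrac{1+s}2\bigr)+y^{\frac23}c(1+s)\,\sE(\tau,1+s)+y^{\frac23-s}c(s)c(1+2s)\,\sE\bigl(\tau,1+\tfrac s2\bigr).$$
The three coefficients begin with $\sE^*(\tau,\frac12)s$, $18/(\pi s)^2$ and $-18/(\pi s)^2$. If $\sE^*(\tau,\frac12)\ne0$, then $N=1$ and
$$E_{-1}\sim\frac{18}{\pi^2}y^{2/3}\log y,\qquad E_0\ll y^{2/3}\log^2y,\qquad E_1\sim\sE^*(\tau,\tfrac12)\,y^{5/3}.$$
By Theorem \ref{rays}, this simple pole has exactly two Siegel zeros, namely
$$\beta_\pm\sim\pm\frac1\pi\left(\frac{-18\log y}{\sE^*(\tau,\frac12)\,y}\right)^{1/2}.$$
For $\tau=i$ we have $\sE^*(\tau,\frac12)<0$, and both are real. For $\im\tau$ large we have $\sE^*(\tau,\frac12)>0$, and neither is real. So logarithms and nonreal zeros both occur, even for real data, a simple pole and a maximal parabolic.

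\subsection{Example Two: $SL(7)$ over $\Q$}

We show that for every $\delta>0$ there is a $g$ for which the series (\ref{sph}) on $SL(7)$, with $\mu=\rho$, has a nonreal zero in $|s|<\delta$. Thus the condition that $y(g)$ be large cannot be dropped from Theorem \ref{spherical} iv).

Put $\sigma=1+s$, so that $\lambda=\sigma\rho$. Take $g$ diagonal with
$$x_1=x_6=1/Y,\qquad x_2=x_5=\eta,\qquad x_3=x_4=1.$$
Let $u(z)=Y^{-(z+1)/2}\sE(iY,\frac{z+1}2)$. By Corollary \ref{simple}, for large $Y$ it has a simple real zero $\sigma_0<1$, and $\sigma_0\to1$ as $Y\to\infty$. The minimal parabolic series of $SL(3)$ at the identity is
$$\cE(a,b)=\sum_{v\perp v'}|v|^{-a-1}|v'|^{-b-1},$$
where $v$ and $v'$ run through primitive vectors of $\Z^3$ up to sign.

Fix $Y$ and let $\eta\to0$. Up to a rapidly decreasing error, $F_\Delta$ is given by the constant term along the parabolic of type $(2,3,2)$:
$$\sum_wc_w(\lambda)\,x^{\lambda-w\lambda}\,u(d_1\sigma)\,\cE(d_3\sigma,d_4\sigma)\,u(d_6\sigma),\qquad d_i=\langle w\rho,\alpha_i^\vee\rangle.$$
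The elements $w=1,s_2,s_5,s_2s_5$ carry the factors $1,\eta^\sigma,\eta^\sigma,\eta^{2\sigma}$. Every other $w$ carries either $\eta^{2\sigma}u(\sigma)$ or a power $\eta^{n\sigma}$ with $n\ge3$. Put $\vartheta=c(\sigma_0)u(2\sigma_0)\eta^{\sigma_0}$ and $\sigma=\sigma_0+\vartheta z/u'(\sigma_0)$. Then, locally uniformly in $z$,
$$\vartheta^{-2}F_\Delta\longrightarrow\cE(\sigma_0,\sigma_0)z^2+2\cE(2\sigma_0,\sigma_0)z+\cE(2\sigma_0,2\sigma_0).$$
By Hurwitz's theorem it suffices to show that this quadratic has negative discriminant when $\sigma_0$ is near $1$.

By Proposition \ref{facts}, $s^2\cE(\sigma,\sigma)\to(6/\pi)^2c(2)$ as $s\to0$. The lattice $v^\perp\cap\Z^3$ has covolume $|v|$. So the residue of $\cE(a,b)$ at $b=1$ is $(6/\pi)\sum_v|v|^{-a-2}$, first for large $a$ and then by continuation. Hence $s\cE(2\sigma,\sigma)\to(6/\pi)Z$, where $Z=\sum_v|v|^{-4}$. What we need is therefore
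\begin{equation}\label{num}
Z^2<c(2)\,\cE(2,2),\qquad c(2)=\frac{\pi^2}{3\zeta(3)}=2.7368\ldots
\end{equation}

The sum of $|v|^{-4}$ over all nonzero $v\in\Z^3$ is the classical lattice constant $16.532\ldots$ (see \cite{ji}). It can be checked by Poisson summation, which gives
$$4\zeta(2)L(2,\chi_{-4})+\frac{\pi^3}3+4\pi^2\sum_{n\ge1}\ \sum_{0\ne\xi\in\Z^2}\frac{|\xi|}nK_1(2\pi n|\xi|)=6.0268\ldots+10.3354\ldots+0.170\ldots$$
Dividing by $2\zeta(4)$, we find $Z<7.64$, so $Z^2<58.4$.

For the right side of (\ref{num}), note that all terms of the Fourier expansion of $\sE(it,\frac32)$ are positive. Therefore $\sum_{v'\perp v}|v'|^{-3}$ is at least $1+c(2)$ for the three $v$ with $|v|^2=1$, and at least $1+c(2)/2$ for the six $v$ with $|v|^2=2$. The pairs in which both vectors are among these nine contribute $6+3\sqrt2+\frac34$ to $\cE(2,2)$. By inclusion and exclusion,
$$\cE(2,2)\ge2\left(3\bigl(1+c(2)\bigr)+\frac3{\sqrt2}\Bigl(1+\frac{c(2)}2\Bigr)\right)-6-3\sqrt2-\frac34>21.47.$$
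Thus $c(2)\cE(2,2)>58.7$, which proves (\ref{num}).

\end{document}
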